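# Dynamic instability of bumblebee black holes at any charge: the even parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bumblebee gravity admits spherical black holes (BHs) carrying a temporal vector field with charge $Q$. Their known instability has odd parity, and it requires a large charge and a Ricci coupling $\xi\gtrsim\kappa/2$, where $\kappa=8\pi G$. We show that every such BH with $Q\neq0$ and $\xi\neq0,2\kappa$ is exponentially unstable in the even-parity sector. The unstable mode does not propagate, and we obtain its growth rate in closed form. Near the horizon the rate tends to $\kappa_H\sqrt{2|\xi-2\kappa|/(3|\xi|)}$, with $\kappa_H$ the surface gravity, so a small charge does not suppress it. The conclusion is proved for the full linearized equations. At $\xi=2\kappa$, a gauge-invariant perturbation grows linearly in time. We also prove, without the plane-wave approximation, that the known odd-parity condition is sufficient for mode stability in that sector, and we find its boundary exactly.

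## I. Introduction

The bumblebee model [1] describes Lorentz violation by a vector field coupled to the Ricci tensor. Its BHs with a temporal vector field are constructed with the self-interaction potential dropped, so the action is

$$
I=\frac1{2\kappa}\int d^4x\sqrt{-g}\left[R+\xi B^\mu B^\nu R_{\mu\nu}-\frac\kappa2B_{\mu\nu}B^{\mu\nu}\right],\qquad B_{\mu\nu}=2\partial_{[\mu}B_{\nu]}. \tag{1}
$$

Xu, Liang and Shao [2] found these BHs numerically and bounded their charge-to-mass ratio $Q/M$ with BH shadows [3]. Yang et al. [4] recently obtained them in closed form. The family contains the Reissner–Nordström (RN) BH at $\xi=0$. At $\xi=2\kappa$ it contains a stealth Schwarzschild BH, which has a Kerr extension [5].

Mai, Xu, Liang and Shao [6] studied the odd-parity perturbations in the plane-wave approximation. They found gradient and tachyonic instabilities above a critical charge, numerically for $\xi\gtrsim0.5\kappa$, and concluded that $|Q|<M$ when $\xi(\xi-2\kappa)>0$. All weakly charged BHs pass this test. They left open both the even parity and the analysis beyond plane waves.

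Both parities have since been treated for BHs with a purely radial vector field [7,8]. Those are different solutions, and they have a stable parameter range [8]. In cubic vector Galileon theories, by contrast, the even parity excludes BHs that pass the odd-parity test [9]. In cosmology, curvature couplings such as that in Eq. (1) are known to produce an extra scalar mode [10,11], whose propagation speed vanishes [10].

We find that a zero-speed mode of this kind destabilizes the BHs of Refs. [2,4]. For $Q\ne0$ and $\xi\neq0,2\kappa$, the growth rate is at least

$$
\Gamma_H=\kappa_H\sqrt{\frac{2\,|\xi-2\kappa|}{3\,|\xi|}} . \tag{2}
$$

For these couplings, linear stability therefore replaces the charge bounds of Ref. [6] by $Q=0$.

Section II explains the mechanism with a toy model and proves an instability criterion. Section III A describes the background, Secs. III B and III C treat the two parities, and Sec. III D collects the constraints. Section IV concludes. We use the signature $(-,+,+,+)$ and geometric units. A dot denotes $\partial_t$, and $\simeq$ denotes equality up to a total derivative.

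## II. Instability without propagation in a toy field theory

Consider a scalar field with the action

$$
I=\frac12\int dt\,d^3x\left(|\nabla\dot\psi|^2+c^{ij}\partial_i\psi\,\partial_j\psi\right). \tag{3}
$$

A plane wave with wave number $k$ and unit direction $\nu_i$ has $\omega^2=-c^{ij}\nu_i\nu_j\equiv-\Gamma^2$. Its squared speed $\omega^2/k^2$ tends to zero at large $k$, so a test of propagation speeds is inconclusive. Nevertheless, the wave grows as $e^{\Gamma t}$ whenever $c^{ij}\nu_i\nu_j>0$. Convection in a stratified fluid works in this way, and short-wavelength instability criteria are well known in fluid dynamics [12].

When the coefficients depend on position, a local dispersion relation does not by itself prove instability. We close this gap by adapting the method of Lax and Hörmander [13], which tests exact solutions against asymptotic ones.

Let $\mathcal Pv=0$ be the Euler–Lagrange equations of a real quadratic action with smooth static coefficients. Let $\Theta[v]$ be a gauge-invariant scalar, linear in $v$ and its derivatives. We disturb the system by adding $\int J\Theta$ to the action. Here $J$ is smooth and supported in $[0,1]\times\mathcal K$, with $\mathcal K$ a compact spatial region.

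A *response* is a solution of the forced equations that vanishes for $t<0$. For $t>1$ it is a free perturbation. We call $J$ *$\lambda$-bounded* if it has some response, in some gauge, with

$$
\int_{\mathcal K}|v|\,d^3x\le Ce^{\lambda t}. \tag{4}
$$

Linear stability requires every $J$ to be $\lambda$-bounded for every $\lambda>0$.

Given a smooth function $\Gamma>0$ on $\mathcal K$, let $\mathcal C$ be the class of fields equal to $e^{-\Gamma(\mathbf x)t}$ times a polynomial in $t$, with smooth coefficients supported in the interior of $\mathcal K$. This class is closed under differentiation. It describes the time reverse of the growing mode.

**Criterion.** *Suppose that a formal series $w=e^{ikS(\mathbf x)}\sum_{j\ge-1}k^{-j}w_j$, with $S$ real and $w_j\in\mathcal C$, solves $\mathcal Pw=0$ to all orders. Suppose also that $\Theta[w]=e^{ikS}[k^2\theta_0+O(k)]$ with $\theta_0\not\equiv0$. Then, for $\lambda<\min_{\mathcal K}\Gamma$, the $\lambda$-bounded sources form a meagre set in the Fréchet space of all sources.*

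In particular, a generic source is not $\lambda$-bounded.

*Proof.* Fix $\lambda<\lambda_1<\min\Gamma$. For each $n$, truncate the series so that $\mathcal Pw=O(k^{-n-1})$. Then choose $k=k_n\ge n$ so large that the truncated field $w^{(n)}$ obeys

$$
|\mathcal Pw^{(n)}|\le k_n^{-n}e^{-\lambda_1t}\quad(t\ge0),\qquad
\big|k_n^{-2}e^{-ik_nS}\Theta[w^{(n)}]-\theta_0\big|\le\frac1n\quad(0\le t\le1).
$$

Define $\Lambda_n(J)=k_n^n\int J\,\Theta[w^{(n)}]$. If $J$ has a response obeying Eq. (4), the formal self-adjointness of $\mathcal P$ gives

$$
\Lambda_n(J)=-k_n^n\int v\cdot\mathcal Pw^{(n)} .
$$

There are no spatial boundary terms, and a smooth cutoff at a late time $T$ contributes only $O(e^{(\lambda-\lambda_1)T})$. Hence $\Lambda_n(J)$ is bounded in $n$.

If such sources formed a nonmeagre set, the Banach–Steinhaus theorem [14] would give constants $C$ and $d$ with $|\Lambda_n(J)|\le C\|J\|_{C^d}$ for all $n$ and $J$. This bound extends to complex $J$ by linearity. Take $J=e^{-ik_nS}J_0$ with $\int J_0\theta_0\ne0$. The left side grows as $k_n^{n+2}$ and the right side at most as $k_n^d$, a contradiction. ∎

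## III. Instabilities of bumblebee BHs

### A. BHs with bumblebee charge

The background is

$$
ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad B_\mu dx^\mu=b_t\,dt .
$$

As in Ref. [6], the functions $h$, $f$ and $b_t$ have simple zeros at the horizon $r_h$. At infinity, $h=1-2M/r+\dots$ and $b_t=\mu_\infty-\sqrt{2/\kappa}\,Q/r+\dots$, with $Q\neq0$. We define

$$
N=\sqrt h,\quad \phi=-\frac{b_t}N,\quad s=\frac\xi\kappa,\quad x=\xi\phi^2,\quad y=\kappa\phi^2,\quad F=1-x,\quad u=\sqrt{1+\tfrac12(s-2)x}. \tag{5}
$$

The variable $u$ is the radial coordinate of the exact solution in Ref. [4]. Appendix A derives the properties of that solution which we need.

Let $\gamma_{ij}$ be the spatial metric and $D_i$ its covariant derivative. There is a radial function $\tau$, running from $-\infty$ at the horizon to $0$ at infinity, such that

$$
D_i(ND^i\tau)=0,\qquad \sigma\equiv|D\tau|=\frac{m}{Nr^2}=\frac{|\sinh\tau|}{r},\qquad m=\kappa_Hr_h^2 . \tag{6}
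$$

A prime denotes $d/d\tau$, and we set $p=N'/N$ and $q=p-1$. For $s\ne0,2$,

$$
x'=\frac{2x}u,\qquad q=\frac{1-u^2}{u(u+s-1)},\qquad pu-1=\frac{(s-2)(u-1)}{u+s-1},\qquad p'=\frac qu\left(p+\frac1{u^2}\right). \tag{7}
$$

The spatial components of the spacetime Ricci tensor are

$$
R_{ij}=\sigma^2p'\gamma_{ij}+2(1-p^2)D_i\tau D_j\tau . \tag{8}
$$

At the horizon, $x\to0$ and $u,p\to1$. Outside it, $u>0$ and $u+s-1$ has the sign of $s$. Equation (5) gives $u<1$ for $0<s<2$ and $u>1$ for $s(s-2)>0$. It follows that $pu>1$, and that $q$ and $p'$ have the sign of $2-s$.

### B. Field perturbation: odd parity

Let $h_0,h_1$ be the Regge–Wheeler amplitudes, let $\varpi$ be the vector amplitude, and set $X=\dot h_1-\partial_rh_0+2h_0/r$. The quadratic Lagrangian, Eq. (44) of Ref. [6], is

$$
L_{\rm odd}=C_1X^2+2(C_2\partial_r\varpi+C_3\varpi)X+C_4\dot\varpi^2+C_5(\partial_r\varpi)^2+C_6h_1^2+C_7h_0^2+C_8\varpi h_0+C_9\varpi^2 .
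$$

The coefficients depend only on $r$, and we will not need $C_2$, $C_3$ or $C_8$. The others are

$$
\begin{gathered}
C_1=F\sqrt{f/h},\qquad C_4=\frac{2\kappa}{\sqrt{fh}},\qquad C_5=-2\kappa\sqrt{fh},\qquad C_6=-\frac{(\ell-1)(\ell+2)\sqrt{fh}}{r^2},\\
C_7=\frac{(\ell-1)(\ell+2)F}{r^2\sqrt{fh}},\qquad C_9=-\frac{2\kappa}{r^2}\sqrt{h/f}\,\big[\ell(\ell+1)-sR_{\theta\theta}\big].
\end{gathered}
$$

The equations of motion imply the conservation law $\dot\varepsilon=-2\partial_r[C_6h_0h_1+(C_2X+C_5\partial_r\varpi)\dot\varpi]$, where

$$
\varepsilon=C_1X^2+C_7h_0^2-C_6h_1^2+C_4\dot\varpi^2-C_5(\partial_r\varpi)^2-C_9\varpi^2 . \tag{9}
$$

The plane-wave condition of Ref. [6] is $F>0$. Since $|x|$ increases outward, it holds everywhere exactly when $\xi\mu_\infty^2\le1$. Under this condition only the last term of Eq. (9) could be negative. We now show that $sR_{\theta\theta}<2$, which excludes this for all $\ell\ge1$.

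Equations (6) and (8) give $R_{\theta\theta}=p'\sinh^2\tau$. Thus $sR_{\theta\theta}\le0$ unless $0<s<2$. In that range $u<1$ and $p>1$, so Eq. (7) gives $p'>p^2-1$. Integrating from $\tau$ to $0$ yields $\operatorname{arcoth}p>|\tau|$, that is, $\sinh^2\tau<1/(p^2-1)$. Moreover, $F>0$ implies $s<2u^2$. Therefore

$$
sR_{\theta\theta}<\frac{2u^2p'}{p^2-1}=2\,\frac{pu+1/u}{p+1}=2-\frac{2(1-u)(pu-1)}{u(p+1)}<2 .
$$

The energy is therefore nonnegative. It vanishes only for the zero perturbation or, when $\ell=1$, for pure gauge. With no energy entering through the boundaries it cannot increase. Hence *for $\xi\mu_\infty^2\le1$ there is no growing odd-parity mode of finite energy at any $\ell$.* Reference [8] uses an energy argument of the same kind for the radial vector field.

For $\xi\mu_\infty^2>1$, the gradient instability of Ref. [6] occurs at large $r$. The boundary is $u_\infty^2=s/2$. According to Ref. [4], $u_\infty$ covers the interval $(\max\{0,1-s\},1)$ for $0<s<2$ and $(1,\infty)$ for $s>2$, with

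$$
\frac{|Q|}M=\frac{u_\infty+1}{(s-1)u_\infty+1}\sqrt{\frac{s(u_\infty^2-1)}{s-2}} .
$$

The boundary is thus crossed exactly when $\xi>\kappa/2$, at the critical charge

$$
\frac{|Q_c|}{M}=\frac{\sqrt{s/2}}{1+s-\sqrt{2s}} . \tag{10}
$$

This explains the numerical threshold of Ref. [6] and reproduces its value $|Q_c|=M$ at $s=2$.

### C. Field perturbation: even parity

#### 1. The quadratic action

We use a $3+1$ decomposition with lapse $N$, shift $\beta^i$ and unit normal $n^\mu$. Write $B^\mu=\phi n^\mu+A^\mu$, with $A^\mu$ spatial. The Gauss, Codazzi and Raychaudhuri equations turn Eq. (1) into $2\kappa I\simeq\int dt\,d^3x\sqrt\gamma\,L$, with

$$
\begin{aligned}
L=N\Big[&{}^{(3)}\!R+F(K_{ij}K^{ij}-K^2)-Kn^\mu\partial_\mu F+a^iD_iF\\
&+2\xi\phi A^i(D^jK_{ij}-D_iK)+\xi A^iA^jR_{ij}+\kappa E_iE^i-\frac\kappa2A_{ij}A^{ij}\Big].
\end{aligned} \tag{11}
$$

Here $a_i=D_i\ln N$, $A_{ij}=2D_{[i}A_{j]}$, and

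$$
NK_{ij}=\tfrac12\dot\gamma_{ij}-D_{(i}\beta_{j)},\qquad NE_i=\dot A_i+D_i(N\phi-\beta\cdot A)-\beta^jA_{ji}.
$$

On the background, $\beta_i=A_i=K_{ij}=0$. The observable to which we couple the source is

$$
\Theta=\nabla_\mu B^\mu=n^\mu\partial_\mu\phi+\phi K+N^{-1}D_i(NA^i). \tag{12}
$$

It vanishes on the background, so its perturbation is invariant under diffeomorphisms. For $\xi\phi F\neq0$, the kinetic matrix of $(\delta\gamma_{ij},\delta\phi,A_i)$ in Eq. (11) is nondegenerate. There is then no further gauge symmetry to restrict $J$, in contrast to the case $\xi=0$. Being a scalar, $J$ drives only even-parity perturbations.

Choose a static phase $S$ with $DS\neq0$. Set $\nu_i=D_iS/|DS|$ and $\Pi_{ij}=\gamma_{ij}-\nu_i\nu_j$, and let $\vartheta$ be the angle between $\nu_i$ and the radial direction. We look for perturbations of the form

$$
\begin{gathered}
\delta N=N\alpha\,e^{ikS},\qquad\delta\phi=\phi\chi\,e^{ikS},\qquad\delta\gamma_{ij}=(2\zeta\Pi_{ij}+H_{ij})e^{ikS},\\
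\beta_i=D_i(\psi e^{ikS})+V_ie^{ikS},\qquad A_i=W_ie^{ikS}.
\end{gathered} \tag{13}
$$

The amplitudes $V_i$, $W_i$ and $H_{ij}$ are orthogonal to $\nu^i$, and $H_{ij}$ is traceless. All amplitudes and their derivatives count as $O(1)$ at large $k$. Then $\beta_i$, $A_{ij}$ and $\beta_{ij}=2D_{[i}\beta_{j]}$ are all $O(k)$. A product of two amplitudes will mean the real part of their Hermitian product.

The quadratic terms of Eq. (11) fall into three groups.

(a) *Terms without $\beta_i$, $A_i$ or time derivatives.* These contain at most two spatial derivatives, so their $O(k^2)$ part is the same as for constant coefficients:

$$
k^2|DS|^2N\left[2\zeta^2+4\alpha\zeta-\tfrac14H_{ij}H^{ij}-2x\alpha\chi+y(\alpha+\chi)^2\right].
$$

The first three terms come from ${}^{(3)}\!R$, the fourth from $a^iD_iF$, and the last from $E_iE^i$.

(b) *Terms with time derivatives.* Only those containing $D_i\beta_j$ reach $O(k^2)$:

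$$
\frac1N\left[(F\gamma^{ij}\delta\dot\gamma_{ij}+\delta\dot F)\,D\cdot\beta-F\,\delta\dot\gamma_{ij}D^i\beta^j\right]\simeq\frac{k^2|DS|^2}{N}\,\dot\psi\,(4F\zeta-2x\chi)+O(k).
$$

(c) *Terms quadratic in $(\beta_i,A_i)$ without time derivatives.* These are superficially $O(k^4)$, so we integrate by parts exactly before expanding. With $P=F/N$, the terms quadratic in the shift are

$$
\begin{aligned}
&P\left[D_{(i}\beta_{j)}D^i\beta^j-(D\cdot\beta)^2\right]-N^{-1}(\beta\cdot DF)\,D\cdot\beta\\
&\quad\simeq\tfrac14P\beta_{ij}\beta^{ij}-P\,{}^{(3)}\!R_{ij}\beta^i\beta^j-(D^iP)\beta^jD_j\beta_i-P(a\cdot\beta)\,D\cdot\beta\\
&\quad\simeq\tfrac14P\beta_{ij}\beta^{ij}+z^i\beta^j\beta_{ji}+\mathcal M_{ij}\beta^i\beta^j ,
\end{aligned}
$$

where

$$
z_i=Pa_i-D_iP,\qquad\mathcal M_{ij}=-z_{(i}a_{j)}-PR_{ij}-\tfrac12\gamma_{ij}\,D\cdot z . \tag{14}
$$

The last step uses $\beta^jD_j\beta_i=\beta^j\beta_{ji}+\frac12D_i\beta^2$ and ${}^{(3)}\!R_{ij}=R_{ij}+D_ia_j+a_ia_j$. The mixed terms are

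$$
\begin{aligned}
&2\xi\phi A^i\left[-\tfrac12D^j\beta_{ji}-{}^{(3)}\!R_{ij}\beta^j+a^jD_{(i}\beta_{j)}-a_iD\cdot\beta\right]-2\kappa E^i\left[\beta^jA_{ji}+D_i(\beta\cdot A)\right]\\
&\quad\simeq\tfrac12\xi\phi A^{ij}\beta_{ij}-2e^i\beta^jA_{ji}+\dots,\qquad e_i=\kappa E_i-\xi\phi a_i .
\end{aligned}
$$

The dots stand for products of an undifferentiated $A_i$ with $\beta_j$ or $\beta_{jl}$, which are $O(k)$. Among the terms quadratic in $A_i$, only $-\frac12\kappa NA_{ij}A^{ij}$ is $O(k^2)$.

The quadratic Lagrangian is therefore a polynomial of degree two in $k$. Its leading term is $k^2|DS|^2L_0$, with

$$
\begin{aligned}
L_0={}&N\left[2\zeta^2+4\alpha\zeta-2x\alpha\chi+y(\alpha+\chi)^2-\tfrac14H_{ij}H^{ij}\right]+\frac{\dot\psi}N(4F\zeta-2x\chi)\\
&+\tfrac12PV^2+\xi\phi\,V\cdot W-\kappa NW^2+\psi\,(z\cdot V-2e\cdot W)+\mathcal M_{ij}\nu^i\nu^j\psi^2 .
\end{aligned} \tag{15}
$$

#### 2. The growth rate for $\xi\neq0,2\kappa$

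Every amplitude in Eq. (15) except $\psi$ is determined algebraically. First, $H_{ij}=0$. The equations for $\zeta$, $\alpha$ and $\chi$ are

$$
\zeta+\alpha=-\frac{F\dot\psi}{N^2},\qquad 2\zeta-x\chi+y(\alpha+\chi)=0,\qquad \alpha+\chi=s\Big(\alpha+\frac{\dot\psi}{N^2}\Big).
$$

Since $u\ne0$, they have the unique solution

$$
(\alpha,\zeta,\chi)=\frac{\dot\psi}{N^2}\left(\frac x{2u^2}-1,\ \ x-\frac x{2u^2},\ \ 1+\frac{(s-1)x}{2u^2}\right).
$$

For each transverse direction, the Hessian in $(V,W)$ has determinant $-2\kappa F-\xi^2\phi^2=-2\kappa u^2\neq0$. Appendix B eliminates these two amplitudes and evaluates $\mathcal M_{ij}$. The result is

$$
L_0=-\frac{x^2(4u^2-1)}{2u^2N^3}\,\dot\psi^2-\frac{\sigma^2xq}{Nu^3}\left(\mathcal A\cos^2\vartheta-\mathcal B\sin^2\vartheta\right)\psi^2 , \tag{16}
$$

where

$$
\mathcal A=2u^3(p+1)-pu^2-1,\qquad\mathcal B=pu^2+1+(u-1)(pu-1).
$$

This has the form of the toy model (3). Its kinetic term is negative for $u>1/2$, so the mode is also a ghost, although we do not use that fact. Its equation of motion is $\ddot\psi=\Gamma^2\psi$, with

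$$
\boxed{\ \Gamma^2=\frac{\kappa_H^2r_h^4}{r^4}\,\frac{(2-s)\left(\mathcal A\cos^2\vartheta-\mathcal B\sin^2\vartheta\right)}{u^2\,(4u^2-1)\,(u+s-1)}\ } \tag{17}
$$

No expansion in $Q$ or $\xi$ has been made. At the horizon, $u,p\to1$ and $\mathcal A,\mathcal B\to2$, so

$$
\Gamma^2\to\frac{2(2\kappa-\xi)}{3\xi}\,\kappa_H^2\cos2\vartheta . \tag{18}
$$

The radial and angular directions give opposite signs, so one of them is always unstable.

- For $0<\xi<2\kappa$, we take $S=r$, so that $\vartheta=0$.
- For $\xi(\xi-2\kappa)>0$, we take $S$ to be the polar angle, away from the poles, so that $\vartheta=\pi/2$. Here $u>1$ and $pu>1$ give $\mathcal B>0$, and hence $\Gamma^2>0$ at every radius.

In both cases $\Gamma\to\Gamma_H$ at the horizon.

A heuristic covariant argument gives an independent check. The divergence of the vector equation and the trace of the metric equation read

$$
R^{\mu\nu}\nabla_\mu B_\nu+\tfrac12B^\mu\nabla_\mu R=0,\qquad R=\tfrac12\xi\,\Box(B^\mu B_\mu)+\xi\nabla_\mu\nabla_\nu(B^\mu B^\nu).
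$$

For a weak background vector and a short-wavelength perturbation $\delta B_\mu=\partial_\mu\Upsilon$, the second equation gives $\delta R\approx3\xi B^\mu\partial_\mu\Box\Upsilon$. The first then gives $\Gamma^2\approx-2N^2R_{ij}\nu^i\nu^j/(3x)$. By Eqs. (7) and (8), this agrees with Eq. (18). The instability thus reflects the opposite signs of the radial and angular Ricci curvatures.

#### 3. Beyond the plane-wave approximation

Fix $0\le\lambda<\Gamma_H$ and choose $S$ as above. Take a compact region $\mathcal K$ outside the horizon, close enough to it that $\Gamma>\lambda$, $F>0$ and $4u^2>1$ on $\mathcal K$. We now verify the hypotheses of Sec. II.

Varying the full quadratic action with respect to the amplitudes in Eq. (13), collected in a vector $\Psi$, gives

$$
(k^2\mathcal P_0+k\mathcal P_1+\mathcal P_2)\Psi=0 . \tag{19}
$$

The $\mathcal P_j$ are differential operators with smooth static coefficients. The operator $\mathcal P_0$ follows from Eq. (15) and contains no spatial derivatives.

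Moreover, $\mathcal P_0$ maps $\mathcal C$ onto $\mathcal C$. Indeed, for a right-hand side in $\mathcal C$, the algebraic eliminations above leave $\ddot\psi-\Gamma^2\psi=e^{-\Gamma t}G_1$, with $G_1$ polynomial in $t$. Setting $\psi=e^{-\Gamma t}G_2$ gives $\ddot G_2-2\Gamma\dot G_2=G_1$. This has a polynomial solution with no larger spatial support.

Let $\Psi_0$ be the solution of $\mathcal P_0\Psi_0=0$ with $\psi=\psi_0(\mathbf x)e^{-\Gamma t}$, where $\psi_0\not\equiv0$ is smooth and supported inside $\mathcal K$. With $\Psi_{-1}=0$, the recursion

$$
\mathcal P_0\Psi_j=-\mathcal P_1\Psi_{j-1}-\mathcal P_2\Psi_{j-2}
$$

produces a series $\sum_jk^{-j}\Psi_j$ that solves Eq. (19) to all orders.

The ansatz (13) fixes a gauge, so we must check that no field equation has been lost. Denote the linearized Euler–Lagrange expressions by $\mathcal E_N$, $\mathcal E_\phi$, $\mathcal E_\beta^i$, $\mathcal E_A^i$ and $\mathcal E_\gamma^{ij}$. Equation (19) says that

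$$
\mathcal E_N=\mathcal E_\phi=D_i\mathcal E^i_\beta=0,
$$

and that the full $\Pi$-projections of $\mathcal E_\beta$, $\mathcal E_A$ and $\mathcal E_\gamma$ vanish.

If a formal series with phase $e^{ikS}$ is divergence free, its leading coefficient is orthogonal to $\nu_i$. If its $\Pi$-projection also vanishes, that coefficient is zero, and so the whole series is zero. This proves $\mathcal E_\beta=0$.

Next, a diffeomorphism with generator $(T,Y^i)$ changes $\gamma_{ij}$ by $2D_{(i}Y_{j)}$ and $A_i$ by $-N\phi D_iT$. Because $\mathcal E_N=\mathcal E_\phi=\mathcal E_\beta=0$, the Noether identities reduce to

$$
D_j\mathcal E_\gamma^{ij}=0,\qquad D_i(N\phi\,\mathcal E_A^i)=0 .
$$

The same argument gives $\mathcal E_\gamma=\mathcal E_A=0$. All the linearized equations, including the constraints, thus hold to all orders.

Finally, Eq. (12) gives $\theta_0=\phi|DS|^2\psi_0e^{-\Gamma t}/N\not\equiv0$. The criterion of Sec. II applies and proves our main result.

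**Theorem.** *Let $Q\ne0$, $\xi\neq0,2\kappa$ and $0\le\lambda<\Gamma_H$. There is a compact region $\mathcal K$ outside the horizon with the following property. For every smooth source $J$ supported in $[0,1]\times\mathcal K$, apart from a meagre set, the linearized equations have no response, in any gauge, with $\int_{\mathcal K}(|\delta g|+|\delta B|)\,d^3x=O(e^{\lambda t})$.*

We neither assume nor prove that the linear initial-value problem is well posed. If a response to such a source exists for all times, it violates this exponential bound after the source is switched off. If none exists, linear evolution itself fails. The BH is not linearly stable in either case.

#### 4. The stealth case $\xi=2\kappa$

At $\xi=2\kappa$ the rate (2) vanishes, and the problem can be treated exactly. The background is Ricci flat, and $B^\mu=c\,(\partial_t)^\mu$ with a constant $c\ne0$. In terms of $\mathcal H_{\mu\nu}=2\nabla_{(\mu}B_{\nu)}$, whose trace is $\mathcal H=2\Theta$, the bracket in Eq. (1) with the source added is

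$$
R-\tfrac14\xi\left(\mathcal H_{\mu\nu}\mathcal H^{\mu\nu}-\mathcal H^2\right)+\tfrac12J\mathcal H
$$

up to a total derivative. To first order, $\mathcal H_{\mu\nu}=c\,\delta\dot g_{\mu\nu}+2\nabla_{(\mu}Y_{\nu)}$ with $Y^\mu=\delta B^\mu$. The linearized equations are therefore

$$
\delta G_{\mu\nu}=\tfrac12c\,\dot\Sigma_{\mu\nu},\qquad\nabla^\mu\Sigma_{\mu\nu}=0,\qquad\Sigma_{\mu\nu}\equiv\xi(\mathcal H_{\mu\nu}-g_{\mu\nu}\mathcal H)-g_{\mu\nu}J .
$$

The trace of the first equation gives $\delta R=c\,(3\xi\dot\Theta+2\dot J)$. Since $\delta R$ is gauge invariant on this background, the second gives

$$
c\,\delta\dot R=\nabla^\mu\nabla^\nu(\mathcal H_{\mu\nu}-g_{\mu\nu}\mathcal H)=\Box J/\xi .
$$

Combining the two and integrating in time, we find for $t>1$

$$
\dot\Theta=\frac{D_i(ND^i\bar J)}{3\xi^2c^2N},\qquad\bar J=\int J\,dt . \tag{20}
$$

Multiplying the numerator by $\bar J$ and integrating over space shows that it vanishes identically only if $\bar J\equiv0$. Hence *the gauge-invariant scalar $\Theta$ grows linearly in time in every response with $\bar J\not\equiv0$.* This secular growth is weaker than the exponential instability found at the other couplings.

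### D. Constraints on the parameter space

Table I collects the results.

**Table I.** Linear behavior of bumblebee BHs with $Q\neq0$. "Stable" means mode stable.

| Coupling | Odd parity | Even parity |
|---|---|---|
| $\xi<0$ | stable | exponential growth (angular) |
| $\xi=0$ (RN) | stable [15] | stable [15] |
| $0<\xi\le\kappa/2$ | stable | exponential growth (radial) |
| $\kappa/2<\xi<2\kappa$ | stable iff $\xi\mu_\infty^2\le1$ | exponential growth (radial) |
| $\xi=2\kappa$ | stable iff $Q^2\le M^2$ | linear growth |
| $\xi>2\kappa$ | stable iff $\xi\mu_\infty^2\le1$ | exponential growth (angular) |

For small charge, Eq. (17) becomes

$$
\Gamma^2=\frac{2(2\kappa-\xi)}{3\xi}\,\frac{M^2}{r^4}\cos2\vartheta ,
$$

which does not depend on $Q$. For example, $\xi=\kappa$ gives an $e$-folding time $\Gamma_H^{-1}\approx4.9M$. This is about 100 seconds for Sgr A\* and two days for M87\*. The instability therefore acts quickly even for charges far below the shadow bounds of Ref. [3].

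There is no conflict with the stability of the Schwarzschild and RN BHs. Both terms in Eq. (16) vanish when $Q=0$ or $\xi=0$, and the mode then drops out of the quadratic action. We expect the range of amplitudes described by linear theory to shrink in these limits.

## IV. Conclusions

We have analyzed perturbations of both parities for bumblebee BHs with a temporal vector field, and we reach three conclusions.

(I) Every such BH with $Q\neq0$ and $\xi\ne0,2\kappa$ is unstable in the even-parity sector, in the sense of the theorem in Sec. III C 3. The local growth rate is Eq. (17), and it tends to $\Gamma_H$ at the horizon.

(II) At $\xi=2\kappa$, a generic localized disturbance makes $\nabla_\mu B^\mu$ grow linearly in time.

(III) The odd-parity sector is mode stable for $\xi\mu_\infty^2\le1$. This condition can fail exactly when $\xi>\kappa/2$, and its boundary is Eq. (10).

These results concern the linearized theory (1). They do not determine the nonlinear end state. They also do not cover solutions with a radial vector component, or a potential that matters on the scale of the BH. It remains to be seen whether an additional term in the action, such as $(\nabla_\mu B^\mu)^2$, can stabilize the zero-speed mode.

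## Appendix A: The background field equations

We use the standard reduction of static gravity to a sigma model [16]. Set $\beta_i=A_i=0$ in Eq. (11). Their equations hold by symmetry under time reversal combined with $B\to-B$. With $\hat\gamma_{ij}=N^2\gamma_{ij}$, $U=\ln N$ and $\Phi=\ln|\phi|$,

$$
\sqrt\gamma\,L\simeq\sqrt{\hat\gamma}\left[\hat R-(2-y)(\partial U)^2-2(x-y)\,\partial U\cdot\partial\Phi+y(\partial\Phi)^2\right].
$$

Write $\hat\gamma=d\rho^2+\Delta\,d\Omega^2$, where $\Delta=r^2h$. The angular equation is $\hat R_{\theta\theta}=1-\frac12\partial_\rho^2\Delta=0$. Hence $\Delta=\rho^2-m^2$, and the slope of $\Delta$ at the horizon gives $m=\kappa_Hr_h^2$. The harmonic function $\tau=\frac12\ln[(\rho-m)/(\rho+m)]$ obeys Eq. (6), and $\hat R_{ij}=2\partial_i\tau\,\partial_j\tau$.

The radial equation and the conservation law for shifts of $U$ read

$$
(2-y)p^2+2(x-y)p\Phi'-y\Phi'^2=2,\qquad(2-y)p+(x-y)\Phi'=2 . \tag{A1}
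$$

The constant in the second equation is fixed at the horizon. There $N,\phi\propto e^\tau$, so that $p,\Phi'\to1$ and $x,y\to0$.

Subtracting $(2-y)$ times the first equation from the square of the second gives $u^2\Phi'^2=1$. Thus $\Phi'=1/u$, the function $|\phi|$ increases outward, and $u$ cannot vanish in a regular exterior. It follows that $x'=2x/u$ and $u'=(u^2-1)/u^2$.

For $s\neq0,2$, substitute $y=2(u^2-1)/[s(s-2)]$ into the second equation of (A1). The common factor $s-1-u$ vanishes at one radius at most, and canceling it gives

$$
(u+s-1)\,pu=(s-1)u+1 .
$$

A zero of $u+s-1$ would force $s(2-s)=0$, so this quantity keeps its horizon sign. The remaining relations in Eq. (7) follow by rearranging and differentiating.

Equation (8) is the static identity $R_{ij}=\hat R_{ij}-2\partial_iU\partial_jU+\hat\gamma_{ij}\hat D^2U$.

## Appendix B: The coefficient of $\psi^2$

On the background,

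$$
a_i=pD_i\tau,\qquad z_i=\frac{2Z}ND_i\tau,\qquad e_i=\kappa\phi\eta D_i\tau,
$$

where $Z=Fp+x/u$ and $\eta=1/u+(1-s)p$. Equations (5) and (7) imply

$$
x\left(\frac1u-p\right)=2(u-1)q,\qquad y\eta=2uq,\qquad suq=(1-u)(1+pu). \tag{B1}
$$

Together with Eq. (7), these give

$$
Z=1+(2u-1)q,\qquad Z'=-(p'+2-2p^2),
$$

$$
y\eta^2=2(p^2u^2-1),\qquad Z-\tfrac12x\eta=pu^2+(u-1)q .
$$

By Eq. (6), $D\cdot z=2\sigma^2(Z'-2pZ)/N$. Inserting this and Eq. (8) into Eq. (14), we obtain

$$
\mathcal M_{ij}\nu^i\nu^j=\frac{\sigma^2}N\left[x(p'+2-2p^2)+2\Big(F+\frac{px}u\Big)\sin^2\vartheta\right]. \tag{B2}
$$

Eliminating $V_i$ and $W_i$ from Eq. (15) adds to the coefficient of $\psi^2$ the term

$$
\frac{\Pi^{ij}}{2\kappa u^2}\left(-\kappa Nz_iz_j+2\xi\phi z_ie_j+2Pe_ie_j\right)=\frac{\sigma^2}N\left[y\eta^2-\frac2{u^2}\Big(Z-\frac{x\eta}2\Big)^2\right]\sin^2\vartheta . \tag{B3}
$$

By the identities above, the last bracket equals $-2-x(1/u-p)\,[2p+(u-1)q/u^2]$. The sum of Eqs. (B2) and (B3) is therefore

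$$
\frac{\sigma^2x}N\left[p'-2(p^2-1)\cos^2\vartheta+\frac{q(u-1)(pu-1)}{u^3}\sin^2\vartheta\right].
$$

Substituting $p'=q(pu^2+1)/u^3$ gives the second term of Eq. (16).
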